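\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Untwisting by positive and negative parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sgnlog}{sgnlog}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

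\begin{document}
\maketitle

\begin{abstract}
Goffeng, Mesland and Rennie proved that the signed logarithm turns a Lipschitz
regular twisted spectral triple into an ordinary one with the same $K$-homology
class. We give a short, elementary proof. Splitting the Dirac operator into its
positive and negative parts reduces the theorem to one inequality for bounded
operators, which follows from positivity. The argument works directly on
Hilbert $C^*$-modules and needs only a locally compact resolvent. We also give
a short version of their counterexample to Moscovici's ansatz for a local index
formula.
\end{abstract}

\tableofcontents

\parskip=6pt
\parindent=0pt

\section*{Introduction}

A spectral triple $(\A,H,D)$ has index theoretic content because the
commutators $[D,a]$ are bounded: by a theorem of Baaj and Julg \cite{BJ}, the
operator
\[
F_D:=D(1+D^2)^{-1/2}
\]
then defines a $K$-homology class. For conformal group actions the natural
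commutators are unbounded. This led Connes and Moscovici \cite{CoM} to twisted
spectral triples, in which one bounds $Da-\sigma(a)D$ for an automorphism
$\sigma$. They showed that $F_D$ still defines a class if the triple is
Lipschitz regular, meaning that $|D|a-\sigma(a)|D|$ is bounded too.

Goffeng, Mesland and Rennie \cite{GMR} showed that under the same hypothesis
the twist can be removed, by applying to $D$ the function
\[
\sgnlog(x):=\sgn(x)\log(1+|x|).
\]
They credit the case of a conformal diffeomorphism to Pierrot. Their proof
regards $\sgnlog(D)$ as a \emph{product} of a phase and a logarithm. On a
Hilbert $C^*$-module the phase need not exist, so the module is doubled and
$D$ is perturbed to an invertible operator. Two perturbation lemmas carry the
hypotheses and the conclusion across this change
\cite[Lemmas 1.11 and 1.16]{GMR}. The commutator with the logarithm is then
treated using the closed graph theorem, the three lines theorem and the
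local-global principle \cite[Lemma 1.15]{GMR}. Masters and Rennie
\cite[Section 2.4]{MR} later worked with the product $F_D\log(1+D^2)^{1/2}$,
which avoids the doubling. They bound its commutator with a domain preserving
operator $a$, given a separate bound on $[F_D,a]\log(1+D^2)^{1/2}$.

We write the signed logarithm as a \emph{difference} instead:
\[
\sgnlog(x)=\log(1+x_+)-\log(1+x_-),\qquad x_\pm:=\tfrac12(|x|\pm x).
\]
Adding and subtracting the two hypotheses shows that $D_+$ and $D_-$ have
bounded twisted commutators. The operators $1+D_\pm$ are always invertible,
and in terms of their inverses $h_\pm$ we obtain relations $ah_\pm=h_\pm b_\pm$
between bounded operators. Such a relation controls the commutator of $a$ with
the logarithm of $h_\pm$, by a few lines of computation valid in any
$C^*$-algebra. There is no phase to estimate, and no doubling, perturbation
theory, interpolation or localisation is needed.

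\subsection*{Main results}

Our main purpose is to prove the following theorem.

\begin{mainthm}[cf.\ {\cite[Theorem 1, Theorem 1.17, Proposition 1.18]{GMR}}]
\label{main}
Suppose that the weakly twisted Kasparov module $(\A,X_B,D,\sigma)$ is
Lipschitz regular, and put $D_{\log}:=\sgnlog(D)$. Then $(\A,X_B,D_{\log})$ is
an unbounded Kasparov module, and $F_D$ and $F_{D_{\log}}$ define the same
class in $KK_*(A,B)$. If $D$ has compact resolvent, so does $D_{\log}$. If in
addition $B=\C$, finite summability of $D$ is equivalent to
$\mathrm{Li}_1$-summability of $D_{\log}$.
\end{mainthm}

The whole proof is in Subsection \ref{sub:log}. In \cite{GMR} the resolvent is
assumed compact throughout the twisted theory. That assumption plays no role
here, just as it plays none in the criterion of \cite{MR}. We also do not need
to know beforehand that $F_D$ defines a class, since this comes out of the
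argument.

The inequality we use, Lemma \ref{key}, is not new in substance. For positive
invertible matrices it is a commutator form of the logarithmic-geometric mean
inequality of Kosaki and Hiai--Kosaki \cite{Kos,HK}, and the proof given below
is the infinitesimal version of the usual resolvent proof that $\log$ is
operator monotone. Our contribution is the reduction of Theorem \ref{main} to
this inequality.

The paper \cite{GMR} has a second main result, independent of the first, which
concerns the local index formula proposed by Moscovici \cite{Mos}. For
completeness we prove it in Section \ref{sec:ansatz}.

\begin{mainthm}[{\cite[Theorem 2]{GMR}}]
\label{second}
There is a unital odd spectral triple $(\A,H,N)$, with phase $F$, such that
$(\A,H,F\e^{|N|},\mathrm{Ad}_{\e^{|N|}})$ is a regular, finitely summable
twisted spectral triple with discrete dimension spectrum. Its pairing with
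$K_1(\A)$ is non-zero, whereas every component of Moscovici's cochain is zero.
\end{mainthm}

Here the idea, that finite rank commutators with $F$ kill all the residues, is
that of \cite{GMR}. We only modify their circle example so that its zeta
functions become geometric series. We do not revisit their purely infinite
examples or their results on higher order Kasparov modules.

\section{Kasparov modules and the logarithm}

\subsection{Twisted Kasparov modules}

Let $X_B$ be a countably generated Hilbert $C^*$-module over $B$, and let $\A$
be a dense $*$-subalgebra of a $C^*$-algebra $A$. We fix a representation of
$A$ in the adjointable operators $\End_B^*(X_B)$ and omit it from the notation.

\begin{defn}
\label{defn}
Let $D$ be a self-adjoint regular operator on $X_B$ and let
$\sigma:\A\to\End_B^*(X_B)$ be a map. We call $(\A,X_B,D,\sigma)$ a
{\bf weakly twisted Kasparov module} if, for each $a\in\A$,
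\begin{enumerate}
\item $a$ preserves $\Dom(D)$ and $[D,a]_\sigma:=Da-\sigma(a)D$ is bounded on
$\Dom(D)$;
\item $a(1+D^2)^{-1/2}$ is $B$-compact.
\end{enumerate}
It is {\bf Lipschitz regular} if each $[|D|,a]_\sigma:=|D|a-\sigma(a)|D|$ is
also bounded on $\Dom(D)$. It is {\bf even} if $X_B$ carries a grading for
which $\A$ is even and $D$ is odd, and {\bf odd} if no grading is given. The
case $\sigma(a)=a$ is that of an {\bf unbounded Kasparov module}, and for
$B=\C$ one speaks of {\bf spectral triples}.
\end{defn}

In \cite{GMR} the twist is also multiplicative and satisfies
$\sigma(a)^*=\sigma^{-1}(a^*)$, and the word ``weakly'' is dropped when it is
an automorphism of $\A$. We use none of these conditions in this section. We
do use the following three standard facts.

\begin{itemize}
\item[(a)] \emph{Functional calculus} \cite[Chapter 10]{Lance}. We have
$\Dom(D)=(1+|D|)^{-1}X_B$, so bounded continuous functions of $D$ preserve
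$\Dom(D)$. If $f:\R\to\R$ is continuous and $|f(x)|\leq C(1+|x|)$, then $f(D)$
is self-adjoint and regular, has $\Dom(D)$ as a core, and satisfies
$\|f(D)\xi\|\leq C\|(1+|D|)\xi\|$ for $\xi\in\Dom(D)$.

\item[(b)] \emph{Adjoints.} A bounded operator $T$ on $X_B$ with densely
defined adjoint is adjointable. Indeed
$\|T^*\eta\|^2=\|\langle\eta,TT^*\eta\rangle\|\leq\|T\|\,\|\eta\|\,\|T^*\eta\|$,
so $T^*$ extends by continuity.

\item[(c)] \emph{The class of an untwisted module} \cite{BJ},
\cite[Sections 17.2 and 17.11]{Bl}. If $(\A,X_B,D)$ is an unbounded Kasparov
module, then $(A,X_B,F_D)$ is a Kasparov module. Adding to $F_D$ a self-adjoint
$K\in\End^*_B(X_B)$ (odd in the graded case), with $aK$ $B$-compact for all
$a\in A$, gives a Kasparov module in the same class.
\end{itemize}

\subsection{Logarithmic dampening}
\label{sub:log}

\begin{lemma}
\label{key}
Let $a,b,h$ be elements of a unital $C^*$-algebra such that $a=a^*$, $h=h^*$
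and $ah=hb$. Then for every $\eps>0$,
\[
\big\|[\log(h^2+\eps),a]\big\|\leq\|b-b^*\|.
\]
\end{lemma}

\begin{proof}
Taking adjoints gives $ha=b^*h$. Hence $i[h^2,a]=hkh$, where $k:=i(b^*-b)$ is
self-adjoint. Put $R_\lambda:=(h^2+\eps+\lambda)^{-1}$. The norm convergent
integral $\log(h^2+\eps)=\int_0^\infty((1+\lambda)^{-1}-R_\lambda)\,\rd\lambda$
and the identity $[R_\lambda,a]=-R_\lambda[h^2,a]R_\lambda$ give
\[
i[\log(h^2+\eps),a]=\int_0^\infty (hR_\lambda)\,k\,(hR_\lambda)\,\rd\lambda .
\]
Since $hR_\lambda$ is self-adjoint and $\pm k\leq\|k\|$, we conclude that
\[
\pm i[\log(h^2+\eps),a]\leq\|k\|\int_0^\infty h^2R_\lambda^2\,\rd\lambda
=\|k\|\,h^2(h^2+\eps)^{-1}\leq\|k\|.\qedhere
\]
\end{proof}

\begin{thm}
\label{damp}
If $(\A,X_B,D,\sigma)$ is a Lipschitz regular weakly twisted Kasparov module,
then $(\A,X_B,D_{\log})$ is an unbounded Kasparov module of the same parity,
with compact resolvent if $D$ has compact resolvent. Moreover $(A,X_B,F_D)$ is
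a Kasparov module, and its class is that of $(\A,X_B,D_{\log})$.
\end{thm}

\begin{proof}
We first bound the commutators. As $\A$ is spanned by its self-adjoint
elements, fix $a=a^*\in\A$. Define $D_\pm$ by applying the functions
$x\mapsto x_\pm$ to $D$, and put $h_\pm:=(1+D_\pm)^{-1}$. On $\Dom(D)$,
\begin{equation}
\label{eq:split}
(1+D_\pm)a-\sigma(a)(1+D_\pm)
=a-\sigma(a)+\tfrac12\big([|D|,a]_\sigma\pm[D,a]_\sigma\big),
\end{equation}
and by hypothesis the right hand side extends to a bounded operator $c_\pm$.
Multiply \eqref{eq:split} on the left and on the right by $h_\pm$, which
preserves $\Dom(D)$. On $\Dom(D)$, and so by continuity on $X_B$, we get
\begin{equation}
\label{eq:rel}
ah_\pm=h_\pm b_\pm,\qquad b_\pm:=\sigma(a)+c_\pm h_\pm .
\end{equation}
The operator $b_\pm$ is adjointable by (b), because
$\langle b_\pm\xi,h_\pm\eta\rangle=\langle\xi,h_\pm a\eta\rangle$ and $h_\pm$
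has dense range. Thus Lemma \ref{key} applies in $\End^*_B(X_B)$, and shows
that for all $\eps>0$ the bounded operator
\[
L_\eps:=\tfrac12\log(h_-^2+\eps)-\tfrac12\log(h_+^2+\eps)
\]
satisfies
\begin{equation}
\label{eq:M}
\|[L_\eps,a]\|\leq M:=\tfrac12\|b_+-b_+^*\|+\tfrac12\|b_--b_-^*\|.
\end{equation}

Now let $\eps\to0$. By its definition $L_\eps=f_\eps(D)$ for an odd function
$f_\eps$, and for $x\geq0$,
\[
0\leq\sgnlog(x)-f_\eps(x)=\tfrac12\log\frac{1+\eps(1+x)^2}{1+\eps}
\leq\sqrt{\eps}\,(1+x).
\]
So (a) gives $L_\eps\xi\to D_{\log}\xi$ for each $\xi\in\Dom(D)$. Applying this
to $\xi$ and to $a\xi$, we obtain $\|[D_{\log},a]\xi\|\leq M\|\xi\|$ on
$\Dom(D)$. This is a core for the closed operator $D_{\log}$, so $a$ preserves
$\Dom(D_{\log})$ and the same bound holds there. The commutator is
skew-symmetric, so its extension is adjointable by (b).

The rest is functional calculus. Condition 2 of Definition \ref{defn} makes
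$ag(D)$ $B$-compact for $a\in\A$ and $g\in C_c(\R)$, and hence for $a\in A$ and
$g\in C_0(\R)$. Since $\sgnlog(x)\to\pm\infty$ as $x\to\pm\infty$, both
\[
(1+D_{\log}^2)^{-1/2}\qquad\text{and}\qquad F_D-F_{D_{\log}}
\]
are $C_0$-functions of $D$. The first of these gives condition 2 for
$D_{\log}$, and compact resolvent when $D$ has compact resolvent. In the graded
case $D_{\log}$ is odd, because $\sgnlog$ is an odd function. So
$(\A,X_B,D_{\log})$ is an unbounded Kasparov module. Applying (c) to it with
$K=F_D-F_{D_{\log}}$ proves the last assertion.
\end{proof}

For $B=\C$ we follow \cite{GMR} and call $D$ \emph{finitely summable} if
$(1+D^2)^{-s/2}$ is trace class for some $s>0$, and
\emph{$\mathrm{Li}_1$-summable} if $\e^{-s|D|}$ is trace class for some $s>0$.
The next observation, which is taken with its proof from
\cite[Proposition 1.18]{GMR}, completes the proof of Theorem \ref{main}.

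\begin{prop}
Let $D$ be a self-adjoint operator on a Hilbert space and let $s>0$. Then
$(1+D^2)^{-s/2}$ is trace class exactly when $\e^{-s|D_{\log}|}$ is.
\end{prop}

\begin{proof}
We have $\e^{-s|D_{\log}|}=(1+|D|)^{-s}$ and
$1+x^2\leq(1+|x|)^2\leq2(1+x^2)$.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{damp} gives an explicit bound. For $a=a^*$, the
constant in \eqref{eq:M} satisfies $M\leq\|b_+-a\|+\|b_--a\|$, and by
\eqref{eq:rel},
\[
b_\pm-a=(\sigma(a)-a)(1-h_\pm)
+\tfrac12\big([|D|,a]_\sigma\pm[D,a]_\sigma\big)h_\pm .
\]
As $0\leq h_\pm\leq1$, it follows that
\[
\|[D_{\log},a]\|\leq2\|\sigma(a)-a\|+\|[D,a]_\sigma\|+\|[|D|,a]_\sigma\|.
\]
\end{rmk}

\section{Vanishing of Moscovici's cochain}
\label{sec:ansatz}

\subsection{Set up}

We need the notions of \cite[Section 2.3]{GMR} only for an odd twisted spectral
triple $(\A,H,D,\sigma)$ with $D$ invertible and $\sigma(T)=|D|T|D|^{-1}$.
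Write $F:=D|D|^{-1}$. For this twist the commutators $[|D|,T]_\sigma$ vanish,
so the triple is \emph{regular} as soon as $\A$ and $[D,\A]_\sigma$ lie in a
$*$-algebra of bounded operators that $\sigma$ maps onto itself.

Let $\Psi$ be the algebra generated by $F$, $\A$, $[D,\A]_\sigma$ and
$|D|^{\pm1}$. The triple has \emph{discrete dimension spectrum} if the
functions $\Tr(T|D|^{-2z})$, $T\in\Psi$, continue meromorphically to $\C$ with
all their poles in one discrete set. As in the proof of \cite[Lemma 3.1]{GMR},
this is tested on integer powers of $|D|$, since a complex power only
translates the variable $z$.

Set $T^{(0)}:=T$ and $T^{(k+1)}:=D^2T^{(k)}-\sigma^2(T^{(k)})D^2$. For odd
$m\geq1$, the component $\phi_m(a_0,\dots,a_m)$ of \emph{Moscovici's cochain}
is a linear combination of residues
\begin{equation}
\label{eq:res}
\operatorname{Res}_{z=0}\,z^j\Tr\Big(Fa_0\,[D,a_1']_\sigma^{(k_1)}\cdots
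[D,a_m']_\sigma^{(k_m)}\,|D|^{-2(k_1+\dots+k_m)-m-2z}\Big),
\end{equation}
where $j,k_1,\dots,k_m\geq0$ and each $a_l'$ is the image of $a_l$ under an
integer power of $\sigma$. The coefficients and the powers of $\sigma$ will
not matter.

\subsection{The example}

\begin{proof}[Proof of Theorem \ref{second}]
On $H=\ell^2(\Z)$, with basis $(e_n)$, define
\[
Ne_n:=(n+\tfrac12)e_n,\qquad ue_n:=e_{n+1},\qquad F:=\sgn(N),\qquad
D:=F\e^{|N|}.
\]
Let $\Fin$ consist of the operators with finitely many non-zero matrix entries.
It is stable under left and right multiplication by $u^{\pm1}$ and by functions
of $N$, and it contains $[F,u]$. Therefore
\[
\A:=\operatorname{span}\{u^k,\,Fu^k:k\in\Z\}+\Fin
\]
is a unital $*$-algebra, $\Fin$ is an ideal in $\A$, and $[F,\A]\subset\Fin$.
Since $[N,u]=u$, $(\A,H,N)$ is a spectral triple.

The map $\sigma=\mathrm{Ad}_{\e^{|N|}}$ fixes $F$ and maps $\Fin$ onto itself.
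Evaluating on the basis shows that
\[
\sigma^{\pm1}(u^k)\in\e^{\pm kF}u^k+\Fin,\qquad
\e^{\pm kF}=\cosh k\pm F\sinh k .
\]
So $\sigma$ is an automorphism of $\A$, and $\sigma(a)^*=\sigma^{-1}(a^*)$. The
identity $|D|a=\sigma(a)|D|$ holds on the core of finitely supported sequences,
so each $a\in\A$ preserves $\Dom(D)$, and
\[
[D,a]_\sigma=|D|[F,a]\in\Fin\subset\A .
\]
For $\operatorname{Re}z>0$ we have
\[
\Tr(|D|^{-2z})=2\sum_{n\geq0}\e^{-(2n+1)z}=\frac1{\sinh z},\qquad
\Tr(F|D|^{-2z})=0 .
\]
Hence $(\A,H,D,\sigma)$ is a regular, finitely summable twisted spectral
triple.

The algebra $\Psi$ is spanned by the operators $a|D|^k$ with $a\in\A$ and
$k\in\Z$. Apart from finitely many entries, the diagonal of $a$ is that of
$\alpha+\beta F$ for some $\alpha,\beta\in\C$. So $\Tr(a|D|^{k-2z})$ differs
from $\alpha/\sinh(z-k/2)$ by an entire function. All poles are therefore
simple and lie in the discrete set $\frac12\Z+\pi i\Z$.

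Each factor $[D,a_l']_\sigma^{(k_l)}$ in \eqref{eq:res} belongs to $\Fin$. As
$m\geq1$, the trace is a finite sum of exponentials in $z$, so every residue
vanishes and $\phi_m=0$. Finally, for $P:=\frac12(1+F)$ the operator $PuP$ on
$PH$ is the unilateral shift. The pairing with $[u]\in K_1(\A)$ is its index,
which is $-1$.
\end{proof}

\end{document}
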